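\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{DENSE ORBITS AND THE DYADIC GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group act by homeomorphisms, with a dense orbit, on a compact Hausdorff extremally disconnected space without isolated points. Sait\^{o} and Wright proved that, if this orbit is free or pseudo-free, then some action of $\bigoplus\mathbb{Z}_{2}$ has the same orbits on an invariant $G_{\delta}$ set containing it. We give a short, self-contained proof, which needs no freeness assumption. Its only construction doubles a finite free action on the countable orbit by matching small clopen sets in pairs. The comparison of the two groups then follows from Frol\'{\i}k's observation that the set where two homeomorphisms of such a space agree is clopen.
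\end{abstract}

\maketitle

\section{Introduction: cross-products}

Let $S$ be a compact Hausdorff space in which open sets have open closures. Such a space is called \textit{extremally disconnected}. These are the Stone spaces of complete Boolean algebras, and also the compact spaces for which the $C^{\ast}$-algebra $C(S)$ is monotone complete. We assume throughout that $S$ has no isolated points, which means that the Boolean algebra has no atoms.

A free action of a countable group on $C(S)$ gives rise to a monotone cross-product. Sullivan, Weiss and Wright \cite{SWW} showed that this algebra is determined by the partition into orbits, meagre sets being ignored. They also showed that, in the same sense, all generically ergodic actions of countable groups on perfect Polish spaces are orbit equivalent. It follows that the factors of Dyer and Takenouchi are isomorphic.

Outside the Polish setting uniqueness fails: Sait\^{o} and Wright \cite{SW07,SW13} obtained $2^{c}$ non-isomorphic factors, where $c=2^{\aleph_{0}}$. What survives is the main theorem of \cite{SW13}, which replaces any action with a free dense orbit by an action of the \textit{Dyadic Group} $\bigoplus\mathbb{Z}_{2}$, the direct sum of countably many copies of $\mathbb{Z}_{2}$. Since that group is locally finite, they could apply the theorem to approximate cross-products by finite dimensional algebras. Their book \cite{SW15} gives an account of the whole subject. This note concerns the dynamical theorem, and no operator algebras are needed below.

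\section{Introduction: the theorem of Sait\^{o} and Wright}

Suppose that a countable group $G$ acts on $S$ with a dense orbit $D$. The orbit is called \textit{pseudo-free} if the fixed points in $D$ of each element of $G$ form a relatively clopen set. Under this hypothesis, Theorem 7.10 of \cite{SW13} provides an action of the Dyadic Group on $S$ which has $D$ as a free orbit. It also provides an invariant $G_{\delta}$ set $Y\supset D$ on which every element of either group can be pieced together, over a countable clopen partition, from elements of the other. In particular the two groups have the same orbits in $Y$. We prove all of this, without assuming pseudo-freeness, in Theorem 5.3.

The proof in \cite{SW13} has three parts. A back-and-forth argument interchanges two prescribed clopen subsets of $D$ (Lemma 7.7). An induction with seven clauses then builds commuting involutions, together with nested clopen partitions indexed by $\mathbb{Z}_{2}^{n}$ whose base cells shrink to a point (Lemma 7.9). Finally, Lemmas 7.3, 7.4, 7.6 and 7.8 keep track of how these involutions are pieced together from $G$, reverse the decompositions by using pseudo-freeness, and carry them from $D$ to a $G_{\delta}$ set.

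From \cite{SW13} we keep the plan of adjoining involutions of $D$ one at a time, patching each along an enumeration of $D$, and extending them to $S$. Two changes remove most of the work.

First, we do not ask an involution to interchange sets chosen in advance. Given a finite group $K$ acting freely, we match the first unmatched $K$-orbit with \textit{any} other unmatched $K$-orbit, and spread the matching over a small clopen set. Commutation with $K$ is built in, and the inductive hypothesis is just that $K$ acts freely. The back-and-forth lemma, the nested partitions and the shrinking neighbourhoods are not needed.

Secondly, we keep no record of how the involutions are related to $G$. For \textit{any} two countable groups of homeomorphisms of $S$, the points where their orbits coincide form an invariant $G_{\delta}$ set, and over it each group decomposes in terms of the other. This is immediate from a theorem of Frol\'{\i}k \cite{F}, whose short proof we include.

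Once $G$ is forgotten, the statement to be proved about $D$ (Proposition 4.2) is a special case of a theorem of Zelenyuk \cite{Z} on group operations on countable homogeneous spaces. So that statement is not new, although we have not seen it connected with generic dynamics. Quoting it would only move the difficulty elsewhere, and we prove it directly. Apart from Zorn's Lemma and elementary topology, the proof of Theorem 5.3 assumes only Stone duality.

\section{Homeomorphisms of extremally disconnected spaces}

Both lemmas of this section are classical, as are their proofs. The first reflects the fact that $S$ is the Stone-\v{C}ech compactification of each of its dense subsets, see \cite{GJ}. The second is Frol\'{\i}k's theorem \cite{F}; see also \cite{A}.

We write $clU$ for the closure of $U$ in $S$. By regularity, the clopen sets form a base for $S$. Disjoint open sets $U,V$ have disjoint closures, because the open set $clU$ misses $V$ and hence misses $clV$. A homeomorphism \textit{of} a space always maps that space onto itself.

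\begin{lemma}
Let $D$ be dense in $S$. Each homeomorphism $h$ of $D$ extends uniquely to a homeomorphism $\widehat{h}$ of $S$, and $h\mapsto\widehat{h}$ is an injective group homomorphism.
\end{lemma}

\begin{proof}
The map $C\mapsto C\cap D$ is a Boolean isomorphism from the clopen subsets of $S$ onto those of $D$. Indeed, it is injective by density. If $A$ is clopen in $D$, write $A=U\cap D$ and $D\setminus A=V\cap D$ with $U,V$ open in $S$. Then $U\cap V=\varnothing$ by density, so the clopen set $clU$ meets $D$ in $A$.

Stone duality now gives a homeomorphism $\widehat{h}$ of $S$ with $\widehat{h}[C]\cap D=h[C\cap D]$ for every clopen $C$. For $x\in D$, each clopen neighbourhood $\widehat{h}[C]$ of $\widehat{h}(x)$ therefore contains $h(x)$. So $\widehat{h}(x)=h(x)$. The other assertions follow from the density of $D$.
\end{proof}

\begin{lemma}
For any homeomorphisms $g$ and $h$ of $S$, the set
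\[
[g=h]=\{s\in S:g(s)=h(s)\}
\]
is clopen.
\end{lemma}

\begin{proof}
Put $f=h^{-1}g$. By Zorn's Lemma there is a maximal open set $A$ with $A\cap f[A]=\varnothing$. The open set $clA$ has the same property, so $A$ is clopen. Thus $B=f^{-1}[A]\cup A\cup f[A]$ is clopen, and it contains no fixed point of $f$. If a point outside $B$ were not fixed, it would have an open neighbourhood $V$ disjoint from both $B$ and $f[V]$. Then $A\cup V$ would be disjoint from its image, contrary to maximality. Hence $[g=h]=S\setminus B$.
\end{proof}

\section{Free transitive actions of the Dyadic Group}

In this section $D$ is a non-empty countable Hausdorff space with a base of clopen sets and no isolated points. So its non-empty open subsets are infinite. We suppose that $D$ is \textit{homogeneous}: any point can be sent to any other by a homeomorphism of $D$. Fix an enumeration of $D$.

The orbit of a point $x$ under a group $K$ is written $K[x]$. We say that $K$ acts \textit{freely} if no element other than the identity has a fixed point.

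\begin{lemma}
Let $K$ be a finite group of homeomorphisms of $D$ which acts freely, and let $a,b\in D$ with $b\notin K[a]$. Then there is a homeomorphism $t$ of $D$, commuting with $K$, such that $t^{2}=id$, $t(a)=b$, and $t(z)\notin K[z]$ for every $z\in D$.
\end{lemma}

\begin{proof}
We define $t$ successively on disjoint $K$-invariant clopen sets $P_{1},P_{2},\ldots$. At step $n$, let $W=D\setminus\bigcup_{i<n}P_{i}$, which is clopen and $K$-invariant. If $W$ is empty, stop. Otherwise choose $x,y\in W$ in different $K$-orbits, as follows. For $n=1$ take $x=a$ and $y=b$. For $n>1$ let $x$ be the first point of $W$, and let $y$ be any point of the infinite set $W\setminus K[x]$.

Take a homeomorphism $g$ of $D$ with $g(x)=y$. The $2|K|$ points $k(x)$, $kg(x)$ $(k\in K)$ are distinct and lie in $W$. So $x$ has a clopen neighbourhood $U$ for which the $2|K|$ sets $k[U]$, $kg[U]$ are pairwise disjoint subsets of $W$. Let $P_{n}$ be their union, and put
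\[
t(k(u))=kg(u),\qquad t(kg(u))=k(u)\qquad(k\in K,\ u\in U).
\]
This defines a continuous involution of $P_{n}$ which commutes with $K$ and sends $x$ to $y$. It moves every point of $P_{n}$ out of its $K$-orbit, since it interchanges the disjoint $K$-invariant sets $\bigcup_{k}k[U]$ and $\bigcup_{k}kg[U]$.

The $m$th point of $D$ is covered by step $m+1$ at the latest. So the open sets $P_{n}$ partition $D$, and $t$ is a continuous involution of all of $D$.
\end{proof}

\begin{proposition}
Some group of homeomorphisms of $D$ is isomorphic to $\bigoplus\mathbb{Z}_{2}$ and acts freely and transitively.
\end{proposition}

\begin{proof}
Fix $a\in D$ and put $K_{0}=\{id\}$. Given a finite group $K_{n}$ acting freely, let $b$ be the first point of $D\setminus K_{n}[a]$, and take $t$ from Lemma 4.1. Then $K_{n+1}=K_{n}\cup K_{n}t$ is the direct product of $K_{n}$ and $\{id,t\}$. It acts freely, since $kt(z)=z$ would give $t(z)\in K_{n}[z]$. Also $b\in K_{n+1}[a]$. Hence $\bigcup_{n}K_{n}$ is isomorphic to $\bigoplus\mathbb{Z}_{2}$, acts freely, and carries $a$ to every point of $D$.
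\end{proof}

\section{Orbit equivalence}

The following terminology comes from \cite{SW13}.

\begin{definition}
Let $G$ and $\Gamma$ be countable groups of homeomorphisms of $S$, both leaving a set $Y$ invariant. An element $h$ of $\Gamma$ is \textbf{strongly $G$-decomposable} over $Y$ if $Y$ is a countable disjoint union of relatively clopen sets, on each of which $h$ agrees with an element of $G$. The groups are \textbf{strongly equivalent} over $Y$ if this holds for every $h\in\Gamma$, and also with the roles of $G$ and $\Gamma$ reversed.
\end{definition}

\begin{lemma}
Let $G$ and $\Gamma$ be any countable groups of homeomorphisms of $S$. Then
\[
Y=\{s\in S:G[s]=\Gamma[s]\}
\]
is a $G_{\delta}$ set, invariant under both groups, over which they are strongly equivalent.
\end{lemma}

\begin{proof}
If $s\in Y$ and $s'$ lies in the common orbit of $s$, then $G[s']=G[s]=\Gamma[s]=\Gamma[s']$. So $Y$ is invariant under both groups. By definition,
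\[
Y=\Big(\bigcap_{h\in\Gamma}\ \bigcup_{g\in G}[g=h]\Big)\cap\Big(\bigcap_{g\in G}\ \bigcup_{h\in\Gamma}[g=h]\Big),
\]
and each $[g=h]$ is clopen by Lemma 3.2. So $Y$ is a $G_{\delta}$ set. For fixed $h\in\Gamma$, the countably many clopen sets $[g=h]$ $(g\in G)$ cover $Y$. Listing them, and removing from each its predecessors, gives a strong $G$-decomposition of $h$ over $Y$. The same applies with the groups interchanged.
\end{proof}

\begin{theorem}
Let $\varepsilon$ be an action of a countable group $G$ by homeomorphisms of a compact Hausdorff extremally disconnected space $S$ without isolated points. Suppose that the orbit $D$ of some point $s_{0}$ is dense. Then there are an action $\gamma$ of $\bigoplus\mathbb{Z}_{2}$ by homeomorphisms of $S$, and a $G_{\delta}$ set $Y$ with $D\subset Y\subset S$, such that:

(1) $D$ is the $\gamma$-orbit of $s_{0}$, and $\gamma$ is free on $D$, indeed on all of $S$.

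(2) $Y$ is invariant under $\varepsilon[G]$ and $\gamma[\bigoplus\mathbb{Z}_{2}]$, and these groups are strongly equivalent over $Y$.

(3) The two actions induce the same orbit equivalence relation on $Y$.

(4) $\gamma$ is an isomorphism onto its image.
\end{theorem}

\begin{proof}
The subspace $D$ is countable and Hausdorff, has a base of clopen sets, and is homogeneous because $G$ acts transitively on it. It has no isolated points: if $O$ were open in $S$ with $O\cap D=\{x\}$, then the open set $O\setminus\{x\}$ would be empty by density, and $x$ would be isolated in $S$.

So Proposition 4.2 gives a free transitive action of $\bigoplus\mathbb{Z}_{2}$ on $D$. By Lemma 3.1 it extends to an injective action $\gamma$ on $S$. For $\delta\neq0$ the set $[\gamma_{\delta}=id]$ is open, by Lemma 3.2, and misses $D$, so it is empty. This proves (1) and (4).

Let $Y$ be the set of points whose $\varepsilon$-orbit and $\gamma$-orbit are equal. Then $D\subset Y$ by (1), statement (3) holds by definition, and (2) is Lemma 5.2.
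\end{proof}

REMARK The set $Y$ is a dense $G_{\delta}$, so its complement is meagre. Lemma 3.2 also explains why the pseudo-freeness hypothesis of \cite{SW13} could be dropped: every orbit in $S$ satisfies it.

\medskip

We end with a by-product, which is the only place where we rely on \cite{Z}. Zelenyuk's theorem states that, for every countably infinite homogeneous regular space and every countably infinite group $H$, the space carries a group operation which makes it isomorphic to $H$ and has continuous left translations.

\begin{corollary}
Theorem 5.3 remains true with any countably infinite group $H$ in place of $\bigoplus\mathbb{Z}_{2}$.
\end{corollary}

\begin{proof}
The left translations in Zelenyuk's theorem give a free transitive action of $H$ by homeomorphisms of $D$. Use it in place of Proposition 4.2 in the preceding proof.
\end{proof}

REMARK Corollary 7.11 of \cite{SW13} produces a single homeomorphism $\phi$ which has the same orbits as $G$ on a dense $G_{\delta}$ set, but that set does not contain $D$. Sait\^{o} and Wright ask there whether $\phi$ can be made to map $D$ onto itself. The case $H=\mathbb{Z}$ of Corollary 5.4 shows that it can, with $D$ a single $\phi$-orbit lying inside the $G_{\delta}$ set.

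\end{document}
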